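# Simple modules and essential algebras of the shifted Burnside functor for an arbitrary shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every finite group $T$ and every field $k$, we classify the simple modules over the shifted Burnside biset functor $kB_T$. We determine their minimal groups and their values at those groups, and hence the simple modules of every essential algebra $\widehat{kB_T}(G)$. When $|T|$ is invertible in a commutative ring $k$, we determine $\widehat{kB_T}(G)$ itself, for all $G$ and $T$. In characteristic zero it is always semisimple. We also decide for which nilpotent $T$ minimal groups are unique.

## 1. Introduction

All groups are finite, $T$ is a fixed group, and $k$ is a commutative ring. We write $c_x(y)={}^xy=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$.

Let $\mathcal P$ be the category whose objects are the finite groups and whose morphisms from $G$ to $H$ form the Burnside module $\mathcal P(H,G)=kB(H\times G\times T)$. Composition is the product of bisets, with $T$ acting diagonally. Modules over the Green biset functor $kB_T$ are the $k$-linear functors $\mathcal P\to k\text{-Mod}$ [B1, Prop. 8.6.1; R1].

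A *minimal group* of a simple module $S$ is a group $G$ of least order with $S(G)\ne0$. The *essential algebra* $\widehat{kB_T}(G)$ is the quotient of $\mathcal P(G,G)$ by the span of the morphisms that factor through groups of smaller order. It was introduced as a tool for classifying the simple modules.

### Previous results

- For $T=1$, Bouc classified the simple modules, which are the simple biset functors [B1, Ch. 4].
- Bouc conjectured that the simple modules of any Green biset functor correspond bijectively to the simple modules of its essential algebras. Romero proved this when minimal groups are unique up to isomorphism, and verified it for $kB_T$ with $|T|$ prime [R1]. The general conjecture is false [R2].
- In characteristic zero, Bouc described the simple subquotients of $kB_T$ itself, and showed that their minimal groups need not be unique [B2].
- Romero described $\widehat{kB_T}(G)$ when $\gcd(|G|,|T|)=1$, and in characteristic zero when $G$ and $T$ are both abelian [R3].
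- Coşkun and Muslumov determined $\widehat{kB_T}(G)$ and its simple modules when $T$ is abelian and $|T|\in k^\times$. They also described the algebra when no nontrivial quotient of $G$ is a section of $T$ [CM].

As far as I know, the simple $kB_T$-modules had not been classified for any nonabelian $T$, in any characteristic.

### The classification

Following [B2], a *group over $T$* is a group $L$ with a homomorphism $\varphi:L\to T$. An isomorphism $(L,\varphi)\to(L',\varphi')$ is a group isomorphism $f$ with $\varphi'f=c_t\varphi$ for some $t\in T$. We usually omit $\varphi$, and we write
$$K=\ker\varphi,\qquad Q=\varphi(L),\qquad \Omega(L)=\operatorname{Aut}(L,\varphi)/\operatorname{Inn}(L),$$
$$\mathcal N(L)=\{N\trianglelefteq L: N\cap K=1\}.$$
In parametrizations and products, $L$ runs over representatives of the isomorphism classes of groups over $T$.

Let $p$ be a prime or $0$. For $p=0$, the only $p$-group is the trivial group and every group is a $p'$-group. Let $E=O^p(Q)$ be the smallest normal subgroup of $Q$ with $p$-group quotient, and put $L^\circ=\varphi^{-1}(E)$.

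Call $L$ **$p$-admissible** if $\varphi(N)$ is a Sylow $p$-subgroup of $C_T(E)$ for some $N\in\mathcal N(L)$. Let $\Omega_p(L)$ be the quotient of $\Omega(L)$ by the classes of the automorphisms that fix $L^\circ$ pointwise.

**Theorem A.** *Let $T$ be any finite group and $k$ a field of characteristic $p\ge0$. There is a bijection $(L,V)\mapsto S_{L,V}$ from the pairs consisting of a $p$-admissible group $L$ over $T$ and an isomorphism class $V$ of simple $k\Omega_p(L)$-modules onto the isomorphism classes of simple $kB_T$-modules.*

If $p\nmid|T|$, every $L$ is $p$-admissible and $\Omega_p(L)=\Omega(L)$. If $T$ is a $p$-group, the $p$-admissible groups are the products $K\times T$, and $\Omega_p(K\times T)=\operatorname{Out}(K)$.

Theorem A also settles the problem over every commutative ring. A nonzero value of a simple module $S$ is finitely generated over $k$. Hence $\mathfrak mS\ne S$ for some maximal ideal $\mathfrak m$, and then $\mathfrak mS=0$.

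### Minimal groups and essential algebras

For $N\in\mathcal N(L)$ put
$$C_N=\{t\in T:[t,q]\in\varphi(N)\text{ for all }q\in Q\},\qquad W_N=C_N/\varphi(N).$$
For $t\in C_N$ there is a unique automorphism $\alpha^N_t$ of $L$ that induces the identity on $L/N$ and satisfies $\varphi\alpha_t^N=c_t\varphi$. This defines a homomorphism $W_N\to\Omega(L)$; see §2.3. Set
$$\theta_N=\sum_{t\in W_N}[\alpha^N_t]\in k\Omega(L).$$
Let $Y(L,G)$ be the set of $G$-conjugacy classes of homomorphisms $L\to G$ that are injective on $K$. It is a right $\Omega(L)$-set by precomposition.

**Theorem B.** *In the situation of Theorem A, the minimal groups of $S_{L,V}$ are exactly the groups $L/N$, where $N\in\mathcal N(L)$ has the largest possible order subject to $\theta_NV\neq0$. If $G$ is a minimal group, then as vector spaces*
$$S_{L,V}(G)\cong\bigoplus_{\pi\in Y(L,G)/\Omega(L)}\theta_{\ker\pi}V .$$
*For fixed $G$, the values $S_{L,V}(G)$ for which $G$ is minimal are all the simple $\widehat{kB_T}(G)$-modules, without repetition.*

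**Theorem C.** *Let $G$ and $T$ be any finite groups and $k$ a commutative ring with $|T|\in k^\times$. Let $J_L$ be the two-sided ideal of $k\Omega(L)$ generated by the $\theta_N$ with $|L:N|<|G|$. Put*
$$\Lambda_L=k\Omega(L)/J_L,\qquad \overline Y_L=kY(L,G)\big/kY(L,G)J_L .$$
*Then $\overline Y_L$ is a finitely generated projective $\Lambda_L$-module, it is zero for all but finitely many $L$, and*
$$\widehat{kB_T}(G)\;\cong\;\prod_L\operatorname{End}_{\Lambda_L}(\overline Y_L)$$
*as $k$-algebras. In particular, $\widehat{kB_T}(G)$ is semisimple over every field of characteristic zero.*

Over $\mathbb C$, Theorems B and C give the Wedderburn decomposition explicitly. Each pair $(L,V)$ such that $V^{W_N}=0$ whenever $|L:N|<|G|$ contributes one matrix algebra. Its size, possibly zero, is $\sum_{\pi\in Y(L,G)/\Omega(L)}\dim V^{W_{\ker\pi}}$.

**Theorem D.** *Let $k$ be a field of characteristic $p\ge 0$.*

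1. *Suppose $p\nmid|T|$. Every module $S_{L,k}$ has a unique minimal group up to isomorphism if and only if all Sylow subgroups of $T$ are elementary abelian.*
2. *Suppose $T$ is nilpotent. Every simple $kB_T$-module has a unique minimal group up to isomorphism if and only if the Sylow $\ell$-subgroup of $T$ is elementary abelian for every prime $\ell\ne p$.*

We do not determine the radical of $\widehat{kB_T}(G)$ when $p$ divides $|T|$, nor the values of simple modules at non-minimal groups.

### Method

We embed $\mathcal P$ in a larger category of $T$-graded bisets, in the spirit of the groupoid approach to Mackey and biset functors [D]. In that category minimal objects are unique, so Bouc's argument classifies the simple functors. We then decide which of them are nonzero on $\mathcal P$. The formula in Theorem B is modelled on the trace formulas of [W] and [BST]. The fixed-point maps in §4 adapt those of Boltje and Danz [BD].

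## 2. Graded bisets

### 2.1. Two standard facts

Let $\mathcal C$ be an essentially small $k$-linear category, and write $\mathcal C(y,x)$ for the morphisms $x\to y$. A nonzero functor $S$ is simple exactly when $\mathcal C(y,x)s=S(y)$ for all $x,y$ and all nonzero $s\in S(x)$.

**(F1)** *If $\mathcal C'$ is a full subcategory, restriction gives a bijection, on isomorphism classes, from the simple functors on $\mathcal C$ that do not vanish on $\mathcal C'$ to the simple functors on $\mathcal C'$.*

Indeed, a nonzero restriction is simple by the criterion above. Conversely, the left Kan extension of a simple functor $S'$ restricts to $S'$ and is generated by it. Its largest subfunctor vanishing on $\mathcal C'$ is therefore its unique maximal subfunctor. By adjunction, the quotient is the only simple functor extending $S'$.

**(F2)** *If $S$ is simple and $S(x)\neq0$, then $\mathcal C(x,y)\mathcal C(y,x)$ annihilates $S(x)$ if and only if $S(y)=0$.*

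This is immediate from the same criterion.

Apply (F1) to a one-object subcategory of $\mathcal P$, and then (F2). This shows that $S\mapsto S(G)$ is a bijection from the simple $kB_T$-modules with minimal group $G$ onto the simple $\widehat{kB_T}(G)$-modules. So the last assertion of Theorem B will follow from Theorem A.

### 2.2. The category $\mathcal B$

Let $(M,\psi)$ and $(L,\varphi)$ be groups over $T$. A *graded $(M,L)$-biset* is a finite $(M,L)$-biset $U$ with a map $d:U\to T$ such that
$$d(mul)=\psi(m)\,d(u)\,\varphi(l).$$
Let $\mathcal B(M,L)$ be the free $k$-module on the isomorphism classes of transitive graded bisets. Compose graded bisets by $U\times_LU'$, with $d[u,u']=d(u)d(u')$. This defines a $k$-linear category $\mathcal B$ whose objects are the groups over $T$. The identity of $L$ is the biset $L$ graded by $\varphi$. Taking opposite bisets and inverting degrees is a self-duality of $\mathcal B$.

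The stabilizer of $u\in U$ is $X_u=\{(m,l):mu=ul\}$. A transitive graded biset is determined by the pair $(X_u,d(u))$ at any one point. Put
$$\widetilde\Gamma(L)=\{(\alpha,t)\in\operatorname{Aut}(L)\times T:\varphi\alpha=c_t\varphi\},\qquad
\Gamma(L)=\widetilde\Gamma(L)/\{(c_l,\varphi(l)):l\in L\}.$$
Associate with $(\alpha,t)$ the transitive graded $(L,L)$-biset having a point $u$ of degree $t$ and stabilizer $\{(\alpha(l),l):l\in L\}$. The point $lu$ then corresponds to $(c_l\alpha,\varphi(l)t)$, and composing bisets multiplies the pairs. So these bisets form a copy of $\Gamma(L)$ in $\mathcal B(L,L)$.

Let $I(L)\subseteq \mathcal B(L,L)$ be the span of the morphisms that factor through objects of order less than $|L|$.

**Lemma 2.1.** *The ideal $I(L)$ is spanned by the transitive graded bisets whose stabilizers are not graphs of automorphisms. Thus $\mathcal B(L,L)/I(L)=k\Gamma(L)$.*

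*The simple functors on $\mathcal B$ are parametrized by the pairs $(L,V)$ with $V$ a simple $k\Gamma(L)$-module. The corresponding functor $\widetilde S_{L,V}$ has value $V$ at $L$ and vanishes on objects of smaller order.*

*Proof.* Let $U$ be a transitive graded $(M,L)$-biset and $u\in U$. Put
$$M_1=\{m:mu\in uL\},\qquad M_2=\{m:mu=u\}\trianglelefteq M_1 .$$
Comparing degrees shows that $M_2\le\ker\psi$. So $M_1/M_2$ is a group over $T$, and
$$U\cong (M/M_2)\times_{M_1/M_2}uL. \tag{1}$$
Suppose $|M|=|L|$ and $U$ does not factor through a smaller object. Then $M_1=M$ and $M_2=1$. By Goursat's lemma $X_u$ is the graph of an isomorphism, and the grading shows that it is an isomorphism of groups over $T$.

Conversely, suppose a point $[u,u']$ of an $(L,L)$-biset $U\times_MU'$ has as stabilizer the graph of an automorphism $\alpha$. For each $l\in L$ choose $m_l\in M$ with $(\alpha(l),m_l)\in X_u$ and $(m_l,l)\in X_{u'}$. If $m_l=m_{l'}$, then $(\alpha(l),l')$ stabilizes $[u,u']$, so $l=l'$. Hence $|M|\ge|L|$. This proves the description of $I(L)$.

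By (F1) and (F2), the simple functors for which $L$ has least order among the objects with nonzero value correspond to the simple $k\Gamma(L)$-modules. Suppose $M$ is a second such object for the same functor. Some transitive morphism $L\to M$ acts nontrivially, and it cannot factor through a smaller object. So $L\cong M$ by the first paragraph. ∎

### 2.3. The shifted Burnside category inside $\mathcal B$

Let $G_T$ be $G\times T$ with its projection to $T$. For a graded $(H_T,G_T)$-biset $U$, the set $U_1=d^{-1}(1)$ is an $H\times G\times T$-set via $(h,g,t)u=(h,t)u(g,t)^{-1}$.

The group $H_T\times G_T$ acts transitively on the set $T$ of degrees, and the stabilizer of $1$ is this copy of $H\times G\times T$. So $U\mapsto U_1$ identifies $\mathcal B(H_T,G_T)$ with $\mathcal P(H,G)$.

Every point of degree $1$ in $U'\times_{H_T}U$ has a representative in $U'_1\times U_1$, unique up to the action of $H$. Hence $(U'\times_{H_T}U)_1=U'_1\times_HU_1$, with $T$ acting diagonally. **Thus $\mathcal P$ is the full subcategory of $\mathcal B$ on the objects $G_T$.**

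Let $\pi:L\to G$ be injective on $K$. Then $j_\pi=(\pi,\varphi)$ embeds $L$ in $G\times T$; call its image $A_\pi$. The subgroups $A_\pi$ and $A_{\pi'}$ are conjugate exactly when $j_{\pi'}=c_xj_\pi\alpha$ for some $x\in G\times T$ and $\alpha\in\operatorname{Aut}(L)$. This says that $[\pi]$ and $[\pi']$ lie in the same $\Omega(L)$-orbit of $Y(L,G)$.

Suppose $\pi$ is surjective with kernel $N$. Then
$$A_\pi(1\times T)=G\times T,\qquad A_\pi\cap(1\times T)=1\times\varphi(N).$$
An element $(1,t)$ normalizes $A_\pi$ if and only if $(1,[t,q])\in A_\pi$ for all $q\in Q$, that is, if and only if $t\in C_N$. So $C_N$ is a group and
$$N_{G\times T}(A_\pi)/A_\pi\cong W_N .$$
Conjugation by $(1,t)$ induces the automorphism $\alpha_t^N$ of $L$. It fixes $K$ pointwise, and $\alpha^N_{\varphi(n)}=c_n$ for $n\in N$. Hence $t\mapsto(\alpha^N_t,t)$ induces a homomorphism $W_N\to\Gamma(L)$. Put
$$\tilde\theta_N=\sum_{t\in W_N}[\alpha^N_t,t]\in k\Gamma(L).$$
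Its image in $k\Omega(L)$ is $\theta_N$.

Let $i_\pi\in\mathcal B(G_T,L)$ be the set $G\times T$, graded by the projection, with $L$ acting on the right through $j_\pi$. Let $r_\pi\in\mathcal B(L,G_T)$ be its opposite.

**Lemma 2.2.** *In this lemma, $\pi$ and $\pi'$ denote surjections $L\to G$ that are injective on $K$.*

1. *We have $r_\pi i_\pi\equiv\tilde\theta_{\ker\pi}$ modulo $I(L)$. If $A_\pi$ and $A_{\pi'}$ are not conjugate, then $r_\pi i_{\pi'}\in I(L)$.*
2. *If they are conjugate, then $i_{\pi'}=i_\pi\gamma$ and $r_{\pi'}=\gamma^{-1}r_\pi$ for some $\gamma\in\Gamma(L)$.*
3. *A transitive element of $\mathcal B(G_T,L)$ that is not of the form $i_\pi$ factors through an object of order less than $|L|$, or through some $H_T$ with $|H|<|G|$. The dual statement holds for $\mathcal B(L,G_T)$ and the $r_\pi$.*

*Proof.* (1) The biset $r_\pi i_{\pi'}$ is $G\times T$, and the point $x$ has stabilizer $\{(a,b):j_\pi(a)={}^xj_{\pi'}(b)\}$. This is the graph of an automorphism exactly when $A_\pi={}^xA_{\pi'}$. For $\pi=\pi'$, the orbits of such points are represented by the elements $(1,t)$ with $t\in W_{\ker\pi}$. They give the terms of $\tilde\theta_{\ker\pi}$.

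(2) If $A_\pi={}^xA_{\pi'}$ with $x=(g,t)$, take $\gamma=[j_\pi^{-1}c_xj_{\pi'},t]$. Then $i_\pi\gamma$ has a point with the same degree and stabilizer as the point $x$ of $i_{\pi'}$.

(3) Let $U$ be transitive. Choose $u\in U$ of degree $1$, and use the notation of the factorization (1) with $M=G_T$. Then $M_2=G_2\times1$, where $G_2$ is normal in the projection $G_1$ of $M_1$ to $G$. We have
$$U\cong (G/G_2\times T)\times_{(G_1/G_2)_T}(G_1\times T)uL,$$
so we may assume $G_1=G$ and $G_2=1$. By the dual of the factorization (1), we may also assume that $X_u$ projects onto $L$ and meets $1\times L$ trivially.

Then $X_u$ is the graph of an embedding $j:L\to G\times T$ whose first component $\pi$ is surjective. Its second component is $\varphi$ because $d(u)=1$. So $U=i_\pi$. ∎

**Proposition 2.3.** *Let $V$ be a simple $k\Gamma(L)$-module and $\widetilde S=\widetilde S_{L,V}$.*

1. *If $\tilde\theta_NV\ne0$, then $\widetilde S((L/N)_T)\neq0$.*
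2. *If $\widetilde S(H_T)=0$ whenever $|H|<|G|$, then*
$$\widetilde S(G_T)\cong\bigoplus_{\pi\in Y(L,G)/\Omega(L)}\tilde\theta_{\ker\pi}V,$$
*and only surjective $\pi$ contribute.*

*Proof.* Part 1 follows from Lemma 2.2(1), applied to $L\to L/N$. It also shows that non-surjective $\pi$ contribute zero in part 2.

Let $\pi$ run over representatives of the orbits of surjections, and consider
$$\bigoplus_\pi V\xrightarrow{\ (i_\pi)\ }\widetilde S(G_T)\xrightarrow{\ (r_\pi)\ }\bigoplus_\pi V .$$
Since $\widetilde S$ is simple, $\widetilde S(G_T)=\mathcal B(G_T,L)V$, and no nonzero element of $\widetilde S(G_T)$ is killed by all of $\mathcal B(L,G_T)$. By Lemma 2.2(2) and (3), the first map is therefore surjective and the second is injective. By Lemma 2.2(1), their composite is diagonal with entries $\tilde\theta_{\ker\pi}$. ∎

## 3. Proof of Theorems A and B

Let $k$ be a field of characteristic $p\ge0$. By Proposition 2.3, $\widetilde S_{L,V}$ is nonzero on $\mathcal P$ if and only if $\tilde\theta_NV\neq0$ for some $N\in\mathcal N(L)$. We now decide when this happens.

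Regard $V$ as a module for $\widetilde\Gamma=\widetilde\Gamma(L)$, and consider the normal subgroup
$$\Delta=\{(\alpha,t)\in\widetilde\Gamma:\alpha|_{L^\circ}=\mathrm{id}\}.$$
The map $\widetilde\Gamma\to\operatorname{Aut}(L,\varphi)$ is onto and its kernel lies in $\Delta$. So the $k\Gamma(L)$-modules on which $\Delta$ acts trivially are exactly the $k\Omega_p(L)$-modules.

**Proposition 3.1.** *Let $V$ be a simple $k\Gamma(L)$-module. Then $\tilde\theta_NV\ne0$ for some $N\in\mathcal N(L)$ if and only if $L$ is $p$-admissible and $\Delta$ acts trivially on $V$.*

*Proof.* The groups $C_Q(E)/Z(E)$ and $C_L(L^\circ)/Z(L^\circ)$ embed in the $p$-group $Q/E$. So $C_Q(E)$ and $C_L(L^\circ)$ are central extensions of $p$-groups, and hence are nilpotent. Write
$$C_Q(E)=P\times Z(E)_{p'},\qquad C_L(L^\circ)=R\times Z,\qquad Z=Z(L^\circ)_{p'},$$
where $P$ and $R$ are $p$-groups. Then $P$ is characteristic in $Q$ and $\varphi(R)\le P$. Also $R$ lies in $O_p(L)$, the largest normal $p$-subgroup of $L$. Define
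$$\Pi=\{(\alpha,t)\in\widetilde\Gamma:\ t\in P,\ \ \alpha|_K=\mathrm{id},\ \ \alpha(l)l^{-1}\in O_p(L)\text{ for all }l\in L\},$$
$$C=\{t\in T:[t,q]\in P\text{ for all }q\in Q\}.$$
Thus $C/P$ is the centralizer of $Q/P$ in $N_T(P)/P$.

**Step 1. $\Pi$ acts trivially on $V$.**

Each of the three conditions defining $\Pi$ defines a normal subgroup of $\widetilde\Gamma$. If $(\alpha,1)\in\Pi$ and $l\in L$, then $\alpha(l)=zl$ with $z\in K\cap O_p(L)$, so $\alpha^m(l)=z^ml$. Hence the kernel of the projection $\Pi\to P$ is a $p$-group. So $\Pi$ is a normal $p$-subgroup, and it acts trivially on every simple module in characteristic $p$.

**Step 2. We have $C\le C_T(E)$. Moreover, $p\nmid|C:P|$ if and only if $P$ is a Sylow $p$-subgroup of $C_T(E)$.**

For $t\in C$, the map $e\mapsto[t,e]$ is a homomorphism $E\to P$, because $P$ centralizes $E$. It is trivial since $E=O^p(E)$. This proves the inclusion and the "if" direction.

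For the converse, let $Q_p$ be a Sylow $p$-subgroup of $Q$, so that $P\le Q_p$ and $Q=EQ_p$. Choose a Sylow $p$-subgroup of $C_T(E)Q_p$ containing $Q_p$, and let $P^*$ be its intersection with $C_T(E)$. Then $P^*$ is a Sylow $p$-subgroup of $C_T(E)$ that contains $P$ and is normalized by $Q_p$.

If $P<P^*$, then $Q_p$ fixes a nontrivial element $xP$ of the nontrivial $p$-group $N_{P^*}(P)/P$. Since $x$ also centralizes $E$, we get $x\in C$. So $p$ divides $|C:P|$.

**Step 3. Let $N_0\in\mathcal N(L)$ satisfy $\varphi(N_0)=P$. Then $\tilde\theta_{N_0}V\ne0$ if and only if $\Delta$ acts trivially on $V$ and $p\nmid|C:P|$.**

Here $C_{N_0}=C$. Put $\widehat C=\{(\alpha_t^{N_0},t):t\in C\}$. We claim that $\widehat C$ and $\Delta$ have the same image in $GL(V)$.

For $t\in C$ and $l\in L^\circ$, the element $\alpha^{N_0}_t(l)l^{-1}$ lies in $N_0$, and by Step 2 it lies in $K$. It is therefore trivial, so $\widehat C\le\Delta$.

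Conversely, let $(\alpha,t)\in\Delta$ and put $z(l)=\alpha(l)l^{-1}$. The elements $\alpha(l)$ and $l$ induce the same automorphism of $L^\circ$, so $z(l)\in R\times Z$. Moreover
$$z(ll')=z(l)\,{}^lz(l'),\qquad z(L^\circ)=1 .$$
The $Z$-component of $z$ is thus a $1$-cocycle of the $p$-group $L/L^\circ$ with values in an abelian $p'$-group. So it has the form $l\mapsto y\cdot{}^l(y^{-1})$ for some $y\in Z$.

The pair $(c_y,\varphi(y))$ lies in $\Delta$ and is trivial in $\Gamma(L)$. After multiplying $(\alpha,t)$ on the left by its inverse, we may assume $z(L)\subseteq R$. Then $[t,\varphi(l)]=\varphi(z(l))\in P$ for all $l$, so $t\in C$.

Both $\alpha$ and $\alpha_t^{N_0}$ act trivially on $K$ and on $L/O_p(L)$. Hence $(\alpha,t)(\alpha^{N_0}_t,t)^{-1}\in\Pi$, and the claim follows from Step 1.

The subspace $\tilde\theta_{N_0}V$ is fixed pointwise by $\widehat C$, and so by $\Delta$. If it is nonzero, then $V^\Delta=V$, because $\Delta$ is normal and $V$ is simple. When $\Delta$ acts trivially, $\tilde\theta_{N_0}$ acts as the scalar $|C:P|$. This proves Step 3.

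**Step 4. Suppose $\tilde\theta_NV\ne0$, and put $N_0=N\cap\varphi^{-1}(P)$. Then $\varphi(N_0)=P$ and $\tilde\theta_{N_0}V\ne0$.**

For any subgroup $W'\le W_N$, the element $\tilde\theta_N$ is a left multiple of the corresponding sum over $W'$. So that sum also acts nontrivially on $V$.

Suppose $\varphi(N_0)<P$. The group $Q$ acts on $P/\varphi(N_0)$ through the $p$-group $Q/E$. So there is $x\in P\setminus\varphi(N)$ with $[x,Q]\subseteq\varphi(N_0)$. Then $x\in C_N$, and $\alpha_x^N(l)l^{-1}\in N_0\le O_p(L)$ for all $l$. Thus $(\alpha^N_x,x)\in\Pi$.

It follows that $x$ generates a nontrivial $p$-subgroup of $W_N$ that acts trivially on $V$. The sum over this subgroup acts as zero, a contradiction. Hence $\varphi(N_0)=P$.

Now $C\le C_N$, and $\alpha_t^{N_0}=\alpha_t^N$ for $t\in C$. The kernel of $W_{N_0}\to W_N$ is $(C\cap\varphi(N))/P$. By Step 2 it lies in the $p'$-group $C_Q(E)/P$. So $\tilde\theta_{N_0}$ is a nonzero scalar multiple of the sum over a subgroup of $W_N$, and $\tilde\theta_{N_0}V\neq0$.

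**Conclusion.** If $\tilde\theta_NV\ne0$ for some $N$, then Steps 4, 3 and 2 show that $\Delta$ acts trivially and that $L$ is $p$-admissible.

Conversely, suppose $N_0\in\mathcal N(L)$ and $\varphi(N_0)$ is a Sylow $p$-subgroup of $C_T(E)$. This subgroup lies in $C_Q(E)$, so it equals $P$. If $\Delta$ acts trivially, Steps 2 and 3 give $\tilde\theta_{N_0}V\ne0$. ∎

For a $p$-admissible $L$ and a simple $k\Omega_p(L)$-module $V$, define
$$S_{L,V}(G)=\widetilde S_{L,V}(G_T).$$
Theorem A now follows from (F1), Lemma 2.1 and Propositions 2.3 and 3.1.

By Proposition 2.3(1), $S_{L,V}(L/N)\neq0$ whenever $\theta_NV\ne0$. By Proposition 2.3(2), every minimal group has this form, and the value there is as stated. Together with §2.1, this proves Theorem B. ∎

## 4. Proof of Theorem C

Fix $G$, and let $k$ be a commutative ring with $|T|\in k^\times$.

### 4.1. Reduction to bifree sets

Call an $H\times H'\times T$-set *bifree* if $H$ and $H'$ each act freely. The bifree sets span a subcategory $\mathcal D$ of $\mathcal P$. Put
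$$\mathcal I=\sum_{|H|<|G|}\mathcal P(G,H)\mathcal P(H,G),\qquad \mathcal I'=\sum_{|H|<|G|}\mathcal D(G,H)\mathcal D(H,G).$$

**Lemma 4.1.** *Inclusion induces an isomorphism $\mathcal D(G,G)/\mathcal I'\cong\widehat{kB_T}(G)$.*

*Proof.* By [R1, Lemma 4.8], a transitive set $(H\times H'\times T)/D$ factors in $\mathcal P$ through $p_1(D)/k_1(D)$. Here $p_1(D)$ is the projection of $D$ to $H$, and $k_1(D)=\{h:(h,1,1)\in D\}$. So if $H$ does not act freely, the set factors through a group smaller than $H$. The same holds for $H'$.

Let $F\subseteq\mathcal P(G,G)$ be the span of the transitive sets that are not bifree. Then $F\subseteq\mathcal I$ and $\mathcal P(G,G)=\mathcal D(G,G)\oplus F$. It suffices to show that $\mathcal I\subseteq \mathcal I'+F$.

Take transitive $U\in\mathcal P(G,H)$ and $U'\in\mathcal P(H,G)$ with $|H|<|G|$, and use induction on $|H|$.

- If $H$ does not act freely on one of them, the product factors through a smaller group, and induction applies.
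- If $G$ does not act freely on one of them, every point of that set has a nontrivial stabilizer in $G$. The same then holds for the product, which therefore lies in $F$.
- Otherwise the product lies in $\mathcal I'$. ∎

### 4.2. Fixed-point functors

Fix a group $L$ over $T$. Write $\Omega=\Omega(L)$, $J=J_L$ and $Y=Y(L,G)$.

Let $U$ be a bifree $H\times H'\times T$-set, and let $[\rho]\in Y(L,H)$ and $[\pi]\in Y(L,H')$. Write $U^{\rho,\pi}$ for the set of points fixed by $(\rho,\pi,\varphi)(L)$. The group $C_H(\rho L)$ acts freely on this set. Define
$$\mu_L(U):kY(L,H')\to kY(L,H),\qquad[\pi]\mapsto\sum_{[\rho]}\frac{|U^{\rho,\pi}|}{|C_H(\rho L)|}\,[\rho].$$
This map is $\Omega$-equivariant, because $(\rho\alpha,\pi\alpha,\varphi)(L)$ is conjugate to $(\rho,\pi,\varphi)(L)$ for $\alpha\in\operatorname{Aut}(L,\varphi)$.

**Lemma 4.2.** *$\mu_L$ is a functor from $\mathcal D$ to right $k\Omega$-modules.*

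*Proof.* Let $L$ act on $H\backslash U$ through $(\pi,\varphi)$. If $Hu$ is a fixed orbit, then $u$ is fixed by $(\rho,\pi,\varphi)(L)$ for a unique homomorphism $\rho:L\to H$. This $\rho$ is injective on $K$, because $\pi$ is and $H'$ acts freely. Its conjugacy class depends only on $Hu$. By definition, $\mu_L(U)[\pi]$ is the sum of these classes over all fixed orbits. In particular, identities are preserved.

Let $U'$ be a bifree $H''\times H\times T$-set. The fibre of $U'\times_HU\to H\backslash U$ over a fixed orbit $Hu$ is identified with $U'$ by $u'\mapsto[u',u]$. On this fibre,
$$(h'',\pi(l),\varphi(l))[u',u]=[(h'',\rho(l),\varphi(l))u',u].$$
So the fixed $H''$-orbits over $Hu$ contribute exactly $\mu_L(U')[\rho]$. Summing over $Hu$ gives $\mu_L(U'\times_HU)=\mu_L(U')\mu_L(U)$. ∎

If $[\pi]\in Y(L,H)$ and $N=\ker\pi$, then $[\pi]\theta_N=|W_N|[\pi]$, and $|W_N|$ divides $|T|$. Hence
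$$[\pi]\in kY(L,H)J\quad\text{whenever }|\pi(L)|<|G|. \tag{2}$$
In particular $kY(L,H)=kY(L,H)J$ for $|H|<|G|$. So $\mu_L$ induces an algebra homomorphism
$$\bar\mu_L:\mathcal D(G,G)\to\operatorname{End}_{\Lambda_L}(\overline Y_L)$$
that vanishes on $\mathcal I'$.

Suppose $\pi:L\to G$ is surjective with kernel $N\in\mathcal N(L)$. An element of the stabilizer $\Omega_\pi$ of $[\pi]$ has a representative $\alpha$ with $\pi\alpha=\pi$. If $\varphi\alpha=c_t\varphi$, then $t\in C_N$ and $\alpha=\alpha^N_t$. Thus $\Omega_\pi$ is the image of $W_N$, its order is invertible in $k$, and its averaging idempotent is $\theta_N/|W_N|$.

Let $\pi_1,\dots,\pi_s$ represent the orbits of surjections in $Y$. Let $e_1,\dots,e_s\in\Lambda_L$ be the images of the corresponding idempotents. By (2),
$$\overline Y_L\cong\bigoplus_ae_a\Lambda_L,\qquad \operatorname{End}_{\Lambda_L}(\overline Y_L)\cong\bigoplus_{a,b}e_a\Lambda_Le_b . \tag{3}$$
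So $\overline Y_L$ is finitely generated and projective. It is zero unless $L$ embeds in $G\times T$.

### 4.3. Triangularity

For $[\rho],[\pi]\in Y$, put
$$\langle\rho,\pi\rangle=\big[(G\times G\times T)/(\rho,\pi,\varphi)(L)\big].$$
Extend this bilinearly to $kY\times kY$. We have $\langle\rho\omega,\pi\omega\rangle=\langle\rho,\pi\rangle$ for $\omega\in\Omega$. Let $\mathcal D_L$ be the span of these elements.

Every transitive bifree set has this form for a unique $L$, namely a point stabilizer with its projection to $T$. Hence $\mathcal D(G,G)=\bigoplus_L\mathcal D_L$. Put $\mathcal D_{<m}=\bigoplus_{|L|<m}\mathcal D_L$.

A subgroup fixes a point of a transitive set only if it lies in a point stabilizer. Therefore
$$\mu_{L'}(\mathcal D_L)=0\quad\text{if }|L'|\ge|L|\text{ and }L'\not\cong L. \tag{4}$$
For $L'=L$ we have
$$\mu_L\langle\rho,\pi\rangle:\ [\pi']\longmapsto z_\pi\sum_{\substack{\omega\in\Omega\\ [\pi]\omega=[\pi']}}[\rho]\omega,\qquad z_\pi=|C_{G\times T}(A_\pi):Z(A_\pi)|. \tag{5}$$

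To see this, note that the coset of $x$ is fixed by $(\rho',\pi',\varphi)(L)$ exactly when $(\rho',\pi',\varphi)=c_x(\rho,\pi,\varphi)\alpha$ for some automorphism $\alpha$. The automorphisms that occur are those in $\operatorname{Aut}(L,\varphi)$ with $[\rho\alpha]=[\rho']$ and $[\pi\alpha]=[\pi']$. Each comes from $|C_G(\rho L)|\,|C_{G\times T}(A_\pi)|$ elements $x$, and each $\omega$ has $|L:Z(L)|$ representatives $\alpha$. Dividing by $|L|\,|C_G(\rho L)|$ gives (5).

If $\pi$ is surjective, then $z_\pi$ divides $|G\times T:A_\pi|$, which divides $|T|$. So $z_\pi$ is then a unit.

Let $\mathcal J_L$ be the span of the elements $\langle\rho\theta_N,\pi\rangle$ with $|L:N|<|G|$. The pairing is $\Omega$-invariant, and each $\theta_N$ is fixed by the map $\omega\mapsto\omega^{-1}$. Therefore
$$\mathcal J_L=\langle kY\,J,\,kY\rangle=\langle kY,\,kY\,J\rangle .$$

**Lemma 4.3.**

1. *$\bar\mu_L$ induces a $k$-module isomorphism $\mathcal D_L/\mathcal J_L\cong\operatorname{End}_{\Lambda_L}(\overline Y_L)$.*
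2. *$\mathcal J_L\subseteq\mathcal I'+\mathcal D_{<|L|}$.*

*Proof.* (1) By (5), $\bar\mu_L$ kills $\mathcal J_L$. By (2), $\langle\rho,\pi\rangle\in\mathcal J_L$ unless both $\rho$ and $\pi$ are surjective. So the maps $x\mapsto\langle\pi_ax,\pi_b\rangle$ give a well-defined surjection
$$\bigoplus_{a,b}e_a\Lambda_Le_b\longrightarrow\mathcal D_L/\mathcal J_L .$$
By (3) and (5), its composite with $\bar\mu_L$ multiplies the $(a,b)$ summand by the unit $z_{\pi_b}|\Omega_{\pi_b}|$. Hence both maps are bijective.

(2) We use the Mackey formula [R1, Lemma 4.5]. Consider the transitive sets with stabilizers $D\le G\times H\times T$ and $D'\le H\times G\times T$. Their product has one orbit for each double coset in $H\times T$ of the projections of $D$ and $D'$. The double coset of $(h,t)$ gives the stabilizer $D*{}^{(h,1,t)}D'$, where
$$D*D'=\{(g,g',s):(g,x,s)\in D\text{ and }(x,g',s)\in D'\text{ for some }x\in H\}.$$

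Let $|L:N|<|G|$, and let $\nu:L\to H=L/N$ be the quotient map. Take $D=(\rho,\nu,\varphi)(L)$ and $D'=(\nu,\pi,\varphi)(L)$. Both sets are bifree, so their product lies in $\mathcal I'$.

Both projections to $H\times T$ equal $A_\nu$, so the double cosets have representatives $(1,t)$. The corresponding stabilizer is
$$\{(\rho(a),\pi(b),\varphi(a)):\ j_\nu(a)={}^{(1,t)}j_\nu(b)\}.$$
Its order is $|A_\nu\cap{}^{(1,t)}A_\nu|$, which is less than $|L|$ unless $t\in C_N$. The double cosets with $t\in C_N$ are indexed by $W_N$, and they contribute the terms $\langle\rho\alpha_t^N,\pi\rangle$. So the product is congruent to $\langle\rho\theta_N,\pi\rangle$ modulo $\mathcal D_{<|L|}$. ∎

*Proof of Theorem C.* Consider the algebra homomorphism
$$\bar\mu=(\bar\mu_L)_L:\mathcal D(G,G)\to\prod_L\operatorname{End}_{\Lambda_L}(\overline Y_L).$$
By (4), Lemma 4.3(1) and induction on $m$, it maps $\mathcal D_{<m}$ onto the product of the factors with $|L|<m$. So it is surjective. We have already seen that $\mathcal I'\subseteq\ker\bar\mu$.

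Conversely, let $x=\sum_{|L|\le m}x_L\in\ker\bar\mu$, with $x_L\in\mathcal D_L$. For $|L|=m$, (4) gives $\bar\mu_L(x_L)=0$. By Lemma 4.3,
$$x_L\in\mathcal J_L\subseteq\mathcal I'+\mathcal D_{<m}.$$
So $x$ is congruent modulo $\mathcal I'$ to an element of $\ker\bar\mu\cap\mathcal D_{<m}$. By induction, $x\in\mathcal I'$.

Lemma 4.1 now gives the stated isomorphism. Over a field of characteristic zero, each $\Lambda_L$ is semisimple by Maschke's theorem, and hence so is each factor. ∎

### 4.4. Examples

**Abelian shift.** If $T$ is abelian, every $\alpha_t^N$ is the identity and $\theta_N$ is the unit $|T:\varphi(N)|$. So $\Lambda_L=0$ if some $N\in\mathcal N(L)$ has index less than $|G|$. Otherwise $\overline Y_L$ is free over $k\Omega(L)$, with one generator for each subgroup of $G\times T$ that projects onto $G$ and is isomorphic to $L$ over $T$. This recovers the main theorem of [CM]. Its linkage classes correspond to isomorphism classes of groups over $T$.

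**A nonabelian shift.** Take $T=S_3$, $k=\mathbb Q$ and $L=C_3\le T$. Then $\Omega(L)=\{1,\sigma\}$, $\theta_1=3$ and $\theta_L=1+\sigma$. The trivial module gives a simple functor with minimal group $1$, while the sign module gives one with minimal group $C_3$. So the minimal groups depend on $V$.

For $G=C_3$, the subgroup $\{(g,g,g)\}\le G\times G\times T$ is a $*$-product through the trivial group. By (5), its class nevertheless acts as $3$ on $\overline Y_L\cong\mathbb Q$, so it is nonzero in the essential algebra. The vanishing criterion of [CM] therefore does not extend to nonabelian $T$.

## 5. Proof of Theorem D

**Lemma 5.1.** *The following are equivalent.*

- *(a) All Sylow subgroups of $T$ are elementary abelian.*
- *(b) For every group $L$ over $T$, the quotients $L/N$ with $N\in\mathcal N(L)$ of largest order are all isomorphic.*

*Proof.* Suppose a Sylow $\ell$-subgroup $Q$ of $T$ is not elementary abelian. Choose $Z\le Z(Q)\cap\Phi(Q)$ of order $\ell$, where $\Phi$ denotes the Frattini subgroup. Choose a prime $r\ne\ell$, and let $B=\mathbb F_r[Q/Z]$ be the regular module. Put $L=(B\rtimes Q)\times Z$, with $\varphi$ the projection onto $Q$.

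Every $N\in\mathcal N(L)$ centralizes $B\le K$. So $\varphi(N)\le Z$ and $|N|\le\ell$. Both $Z\times1$ and $\{(z,z):z\in Z\}$ lie in $\mathcal N(L)$. Their quotients are
$$(B\rtimes Q/Z)\times Z\qquad\text{and}\qquad B\rtimes Q .$$
The Sylow $\ell$-subgroups $Q/Z\times Z$ and $Q$ of these groups need different numbers of generators. So (b) fails.

Now assume (a). By Gaschütz's theorem [H, I.17], an abelian normal subgroup $D$ of a group has a complement provided $D\cap S$ has a complement in $S$ for every Sylow subgroup $S$. So in every section of $T$, all abelian normal subgroups are complemented. Consequently every section of $T$ has trivial Frattini subgroup.

Let $N,N'\in\mathcal N(L)$ have largest order. We first show that $\varphi(N)=\varphi(N')$. Put
$$X=N'/(N\cap N'),\qquad D=(N'\cap KN)/(N\cap N').$$
The group $KN$ centralizes $X$, so $D\le Z(X)$. Use $\varphi$ to identify $X$ and $D$ with normal subgroups of $R=Q/\varphi(N\cap N')$. If $R_1$ is a complement to $D$ in $R$, then $X=D\times(X\cap R_1)$, and $X\cap R_1$ is normal in $R$.

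The preimage $N''\le N'$ of $X\cap R_1$ is normal in $L$ and satisfies $N''\cap KN\le N$. Hence $NN''\in\mathcal N(L)$, and maximality gives $N''\le N$. Thus $X=D$, which means $\varphi(N')\le\varphi(N)$. Equality follows by symmetry.

Finally, choose $Q_1\le Q$ minimal subject to $Q_1\varphi(N)=Q$. Then $Q_1\cap\varphi(N)\le\Phi(Q_1)=1$. So $\varphi^{-1}(Q_1)$ is a complement to both $N$ and $N'$ in $L$, and $L/N\cong L/N'$. ∎

*Proof of Theorem D.* (1) If $p\nmid|T|$, each $\theta_N$ acts on the trivial module as $|W_N|\neq0$. The statement follows from Theorem B and Lemma 5.1.

(2) Write $T=T_p\times T'$, with $T'$ a $p'$-group. For any $L$ we have $E\le T'$, so $T_p$ is the Sylow $p$-subgroup of $C_T(E)$. The $p$-admissible groups are therefore the products $L=T_p\times L^\circ$, where $L^\circ$ is an arbitrary group over $T'$.

If $\theta_NV\ne0$, then $T_p\le\varphi(N)$ by Step 4 of Proposition 3.1. For every $N\in\mathcal N(L)$ with $T_p\le\varphi(N)$, the group $W_N$ is a $p'$-group and
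$$L/N\cong L^\circ/(N\cap L^\circ).$$
Every member $N'$ of $\mathcal N(L^\circ)$ occurs as such an intersection, by taking $N=T_p\times N'$.

Suppose that $V=k$ or that $T'$ is abelian. Then $W_N$ acts trivially on $V$. In the second case this is because $E$ is central in $T$, so each $\alpha^N_t$ fixes $L^\circ$ pointwise. In both cases, $\theta_NV\ne0$ if and only if $T_p\le\varphi(N)$.

By Theorem B, the minimal groups of $S_{L,V}$ are then the groups $L^\circ/N'$ with $N'\in\mathcal N(L^\circ)$ of largest order. If all Sylow subgroups of $T'$ are elementary abelian, then $T'$ is abelian, and Lemma 5.1 gives uniqueness for every $V$. Otherwise Lemma 5.1 gives a counterexample with $V=k$. ∎
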